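# Hypergeometric decomposition of smooth complete intersections over all finite fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goodson expressed the number of points on the Dwork K3 surface over $\mathbb F_q$, $q\equiv1\pmod 4$, through three finite hypergeometric functions. We prove such a formula for every smooth projective complete intersection, with any prescribed set of monomials, over every finite field. The multiplicities are given by a combinatorial formula, and the nonzero terms are exactly the irreducible constituents of the monodromy representation. For one-parameter families the terms are classical finite hypergeometric functions and Jacobi sums. For invertible (Delsarte) pencils of any dimension we obtain a closed formula, valid also at singular fibres and bad primes.

## 1. Introduction

Let $q\equiv1\pmod4$, let $\eta$ be a quartic character of $\mathbb F_q^\times$, and put $\phi=\eta^2$. Goodson [G1, Theorem 1.1] proved that for $\lambda\ne0$ the surface $x_1^4+\dots+x_4^4=4\lambda x_1x_2x_3x_4$ has

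$$1+q+q^2+12q\,\eta(-1)\phi(1-\lambda^4)+q^2\,{}_3F_2(\eta,\phi,\bar\eta;\epsilon,\epsilon\mid\lambda^{-4})+3q^2\binom{\bar\eta}{\eta}{}_2F_1(\bar\eta,\eta;\phi\mid\lambda^{-4})$$

points, in Greene's notation. The strongest extensions known to me are the following.

* **Dwork hypersurfaces.** Higher degrees were treated by McCarthy [Mc], Goodson [G2] and Nakagawa [Na], and cohomologically by Katz [K2] and Goutet [Gt]. Abdelraouf [Ab] gave a formula for every degree $d$ and every $q$ prime to $d$. He also treats toric compactifications of hypersurfaces with $m+2$ monomials in an $m$-dimensional torus. These generally differ from the closure in projective space.
* **Non-diagonal pencils, under congruence conditions.** Miyatani [Mi] treats $F_0-\lambda x_1\cdots x_n$, where $F_0$ is a smooth form of degree $n$ with $n$ monomials, assuming divisibility conditions on $q-1$. See also Kloosterman [Kl].
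* **Non-diagonal pencils, without congruence conditions.** Complete decompositions are known for the ten Delsarte quartic K3 pencils, by case-by-case computation. Five are due to Doran, Kelly, Salerno, Sperber, Voight and Whitcher [Do], who expected a generalization to other pencils. The other five are due to Davis et al. [Da].

**What is new.** Theorem 1 removes the restrictions on dimension, degree, number of equations, number of monomials and $q$. It also shows that the resulting decomposition cannot be refined. Theorem 2 identifies the terms for one-parameter families. Theorem 3 gives the decomposition of [Do, Da] for all invertible pencils, in every dimension and in weighted projective space.

**Credit for methods.** The Gauss sum expansion is classical [Ko]. The use of weights to discard terms comes from Miyatani [Mi]. The sums $E_{B,\beta}$ below are due to Gelfand and Graev [GG], and Fu [Fu] studied them by Fourier transform. Toric intersection cohomology was applied to exponential sums by Denef and Loeser [DL]. Batyrev and Borisov [BB] combined the Cayley trick with $g$-polynomials in Hodge theory.

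## 2. Statements

### The family

Fix positive weights $w_1,\dots,w_n$ and an integer $1\le k<n$. For $i=1,\dots,k$, fix a nonempty set of monomials in $x_1,\dots,x_n$ of a common weighted degree $d_i>0$, and let $F_i$ be a linear combination of them. With new variables $y_1,\dots,y_k$ and $z=(x,y)$, write

$$\Phi_c(z)=\sum_i y_iF_i(x)=\sum_{a\in A}c_az^a,\qquad A\subset\mathbb Z_{\ge0}^{n+k}.$$

Let $X_c\subset\mathbb P(w)$ be defined by $F_1=\dots=F_k=0$. Put $e=n-1-k$ and $\pi_e=1+q+\dots+q^e$.

Let $U\subset\mathbb A^A_{\mathbb F_p}$ be the open set of $c$ for which $X_c$ is *quasi-smooth*, meaning that the Jacobian matrix has rank $k$ at every nonzero point of the affine cone. When all $w_j=1$, this says that $X_c$ is smooth of dimension $e$.

### Combinatorial data

A *face* $B\le A$ is the intersection of $A$ with a face of the cone $\mathbb R_{\ge0}A$. Both $\emptyset$ and $A$ are faces. Put

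$$r_B=\dim\mathbb QB,\qquad M_B=\mathbb QB\cap\mathbb Z^{n+k},\qquad D_B=M_B/\mathbb ZB .$$

The group $D_B$ is finite. An inclusion of faces $B'\le B$ induces a map $D_{B'}\to D_B$.

For an interval $[F,F']$ in an Eulerian poset with rank function $r$, Stanley's polynomial $g([F,F'];t)$ is determined as follows. It is $1$ if $F=F'$. Otherwise it has degree less than $(r(F')-r(F))/2$ and satisfies

$$t^{r(F')-r(F)}g([F,F'];1/t)=\sum_{F\le F''\le F'}g([F,F''];t)\,(t-1)^{r(F')-r(F'')}.\tag{1}$$

Boolean intervals have $g=1$. Write $g_{B',B}$ for the polynomial of the interval $[B',B]$ of faces, and $g^*_{B',B}$ for that of the same interval with its order reversed.

For a set $J$ of variables, let $A_J$ be the face formed by the monomials involving only variables in $J$, and put $r_J=r_{A_J}$. Define

$$m_B(t)=\sum_{J}(-1)^{e+r_J}(t-1)^{|J|-1-r_J}\,g_{B,A_J}(t),\qquad \mu_B=m_B(1).\tag{2}$$

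Here $J$ runs over the sets that contain some $y_i$ and satisfy $B\subseteq A_J$. Homogeneity gives $r_J\le|J|-1$, so $m_B\in\mathbb Z[t]$. Call $B$ **essential** if $\mu_B>0$ and $r_B\equiv e\pmod 2$. None of these data depend on $q$.

### Hypergeometric functions

Fix an injective character $\omega:\overline{\mathbb F}_p^\times\to\overline{\mathbb Q}^\times$. Fix a nontrivial additive character of $\mathbb F_p$, and let $\theta$ be its composite with the trace from $\mathbb F_q$. For an abelian group $D$, let $D(q)$ be the subgroup killed by $q-1$.

Let $O_B=\operatorname{Hom}(\mathbb ZB,\mathbb G_m)$. An element $\beta\in D_B(q)$ defines a character $\chi_\beta(\tau)=\omega(\tau((q-1)\tilde\beta))$ of $O_B(\mathbb F_q)$, where $\tilde\beta\in M_B$ is any lift. Put

$$E_{B,\beta}(c)=(-1)^{r_B}\sum_{\tau\in O_B(\mathbb F_q)}\chi_\beta(\tau)\,\theta\Big(\sum_{a\in B}c_a\tau(a)\Big).$$

The *reduced hypergeometric function* is

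$$H_{B,\beta}(c)=\sum_{B'\le B}(-1)^{r_B-r_{B'}}g^*_{B',B}(q)\sum_{\substack{\beta'\in D_{B'}(q)\\ \beta'\mapsto\beta}}E_{B',\beta'}(c).\tag{3}$$

We write $H_{B,\beta}(c;q)$ when the field matters. Let $E_B$ and $H_B$ denote the sums of these functions over $\beta\in D_B(q)$. In one variable, passing from $E$ to $H$ amounts to cancelling equal upper and lower parameters (Theorem 2).

**Theorem 1.** *Suppose $p\nmid w_1\cdots w_n$ and $U\neq\emptyset$.*

**(a)** *For every power $q$ of $p$ and every $c\in U(\mathbb F_q)$,*

$$\#X_c(\mathbb F_q)=\pi_e+(-1)^e\sum_{B\ \mathrm{essential}}\mu_B\,q^{(e-r_B)/2}\sum_{\beta\in D_B(q)}H_{B,\beta}(c).$$

**(b)** *Let $B$ be essential and let $\beta\in D_B$ have order prime to $p$. Over the fields with $(q-1)\beta=0$, the function $H_{B,\beta}$ is the trace function of a lisse sheaf $\mathcal H_{B,\beta}$ on $U$, pure of weight $r_B$. Each of these sheaves is zero or geometrically irreducible. The nonzero ones are pairwise geometrically non-isomorphic. Over $\overline{\mathbb F}_p$, the local system $\mathcal P$ of primitive cohomology groups $H^e_{\rm prim}(X_c)$ satisfies*

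$$\mathcal P\cong\bigoplus_{B\ \mathrm{essential}}\ \bigoplus_\beta\mathcal H_{B,\beta}^{\oplus\mu_B}.$$

**(c)** *If $p\nmid|D_{B'}|$ for all $B'\le B$, then*

$$\operatorname{rank}\mathcal H_{B,\beta}=\sum_{B'\le B}(-1)^{r_B-r_{B'}}g^*_{B',B}(1)\,\#\{\beta'\in D_{B'}:\beta'\mapsto\beta\}\operatorname{vol}(B').$$

*Here $\operatorname{vol}(B')$ is the normalized volume of $\operatorname{conv}(\{0\}\cup B')$ in the lattice $\mathbb ZB'$, and $\operatorname{vol}(\emptyset)=1$.*

In ordinary projective space, (a) and (b) impose no condition on the characteristic. Irreducibility refers to the whole coefficient space $U$. A term may split on a subfamily, as Goodson's ${}_2F_1$ does on the $\lambda$-line [Do].

### One-parameter families

For $\rho\in(\mathbb Q/\mathbb Z)(q)$, let $\omega_\rho=\omega^{(q-1)\rho}$ on $\mathbb F_q^\times$, and put $G(\rho)=-\sum_{x\ne0}\omega_\rho(x)\theta(x)$. Thus $G(0)=1$. Define

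$$\Lambda_B=\Big\{\alpha\in(\mathbb Q/\mathbb Z)^B:\sum_a\alpha_aa\in\mathbb Z^{n+k}\Big\},\qquad \Gamma(\alpha,c)=\prod_{a\in B}G(\alpha_a)\,\omega_{-\alpha_a}(c_a).$$

Let $[\alpha]\in D_B$ be the class of $\sum\alpha_aa$. The map $\Lambda_B(q)\to D_B(q)$ is onto.

**Theorem 2.** *Let $q$ be any prime power. Let $B$ be a face with $c_a\neq0$ for all $a\in B$, and let $\beta=[\delta]$ with $\delta\in\Lambda_B(q)$.*

**(a)** *If $B$ is linearly independent, then $H_{B,\beta}(c)=\Gamma(\delta,c)$ when all $\delta_a\ne0$, and $H_{B,\beta}(c)=0$ otherwise.*

**(b)** *Suppose the integer relations among the elements of $B$ are generated by one vector $\gamma\neq0$. Put*

$$s(\alpha)=\min\big(\#\{a:\gamma_a>0,\ \alpha_a=0\},\ \#\{a:\gamma_a<0,\ \alpha_a=0\}\big).$$

*If $\gamma_a=0$ and $\delta_a=0$ for some $a$, then $H_{B,\beta}(c)=0$. Otherwise*

$$H_{B,\beta}(c)=\frac1{1-q}\sum_{\rho\in(\mathbb Q/\mathbb Z)(q)}q^{s(\delta+\rho\gamma)}\,\Gamma(\delta+\rho\gamma,c).\tag{4}$$

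If $|A|\le r_A+1$, these two cases cover every face.

The sum (4) is a classical hypergeometric function. Suppose $p$ divides no nonzero $\gamma_a$. List the solutions $u\in\mathbb Q/\mathbb Z$ of $\delta_a+\gamma_au=0$ for all $a$ with $\gamma_a<0$, and make a second such list for $\gamma_a>0$. Cancel common entries, leaving lists $\mathbf u,\mathbf v$ of a common length $h$. Put $\xi=\prod_{\gamma_a\ne0}(c_a/\gamma_a)^{\gamma_a}$. By [Ab, Theorem 1.2], which extends [BCM, Theorem 1.3], the right side of (4) equals

$$q^{s(\delta)}\,\Gamma(\delta,c)\,F_q(\mathbf u;\mathbf v\mid\xi)\tag{5}$$

whenever $q-1$ kills $\mathbf u$ and $\mathbf v$. Here

$$F_q(\mathbf u;\mathbf v\mid\xi)=\frac1{1-q}\sum_\rho\prod_{i=1}^h\frac{G(\rho+u_i)G(-\rho-v_i)}{G(u_i)G(-v_i)}\,\omega_\rho((-1)^h\xi).$$

For other $q$, the equality of (4) and (5) defines $F_q$, as in those papers. For essential $B$, the rank of $\mathcal H_{B,\beta}$ in this situation is $h$, by [K1, Theorem 8.4.2].

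### Invertible polynomials

Let $\sigma$ be an injective, partially defined self-map of $\{1,\dots,n\}$ without fixed points. Its graph $j\to\sigma(j)$ is a disjoint union of loops and chains. An *invertible polynomial* [KS] is a weighted homogeneous polynomial

$$\sum_{j=1}^n c_j\,x_j^{\nu_j}x_{\sigma(j)},\qquad \nu_j\ge2,\quad c_j\neq0,$$

where the factor $x_{\sigma(j)}$ is omitted if $\sigma(j)$ is undefined.

Call $Z\subseteq\{1,\dots,n\}$ *admissible* if it is a union of loops of even length and of initial segments of even length of chains. Let $l(Z)$ be the number of loops in $Z$. Let $A^Z$ be the face of monomials involving no $x_j$ with $j\in Z$.

**Theorem 3.** *Let $k=1$. Let $F_1$ be an invertible polynomial plus any linear combination of further monomials whose exponent vectors lie in the convex hull of its own. Then for every prime power $q$, whether or not $X_c$ is quasi-smooth,*

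$$\#X_c(\mathbb F_q)=\pi_{n-2}+(-1)^n\sum_{Z\ \mathrm{admissible}}2^{l(Z)}q^{|Z|/2-1}H_{A^Z}(c).$$

*This applies to every invertible Calabi–Yau pencil, where $d_1=\sum w_j$ and the added term is $c_0x_1\cdots x_n$ with $c_0\ne0$. In that case*

$$\#X_c(\mathbb F_q)=\pi_{n-2}+\frac{(-1)^n}{q}\Bigg(\sum_{\beta\in D_A(q)}H_{A,\beta}(c)+\sum_{\substack{Z\ne\emptyset\\ \mathrm{admissible}}}2^{l(Z)}q^{|Z|/2}\sum_{\substack{\alpha\in\Lambda_{A^Z}(q)\\ \text{all }\alpha_a\ne0}}\Gamma(\alpha,c)\Bigg),\tag{6}$$

*and each $H_{A,\beta}$ is given by (4).*

## 3. An exact identity

Let $T_B=\operatorname{Hom}(M_B,\mathbb G_m)$. The groups $T_B(\mathbb F_q)$ and $O_B(\mathbb F_q)$ have the same order. The $\chi_\beta$ are distinct, and they are exactly the characters trivial on the image of $T_B(\mathbb F_q)\to O_B(\mathbb F_q)$. Hence $\sum_\beta\chi_\beta(\tau)$ is the number of preimages of $\tau$, and

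$$E_B(c)=(-1)^{r_B}\sum_{\tau\in T_B(\mathbb F_q)}\theta\Big(\sum_{a\in B}c_a\tau(a)\Big).\tag{7}$$

Stanley's inversion formula [St, Corollary 8.3] states that for $B''<B$,

$$\sum_{B''\le B'\le B}(-1)^{r_{B'}-r_{B''}}g^*_{B'',B'}\,g_{B',B}=0 .$$

Therefore (3) is equivalent to

$$E_{B,\beta}=\sum_{B'\le B}g_{B',B}(q)\sum_{\substack{\beta'\in D_{B'}(q)\\ \beta'\mapsto\beta}}H_{B',\beta'}.\tag{8}$$

**Proposition 4.** *For every prime power $q$ and every $c\in\mathbb F_q^A$,*

$$(-1)^eq^k\big(\#X_c(\mathbb F_q)-\pi_e\big)=\sum_{B\le A}m_B(q)H_B(c).$$

*Proof.* By Hilbert's Theorem 90, each rational point of $\mathbb P(w)$ has $q-1$ representatives in $\mathbb F_q^n$. Orthogonality gives

$$\sum_{x,y}\theta(\Phi_c)=q^k\big(1+(q-1)\#X_c(\mathbb F_q)\big).$$

The terms with $y=0$ contribute $q^n$, so

$$\sum_{x,\ y\ne0}\theta(\Phi_c)=q^k(q-1)\big(\#X_c(\mathbb F_q)-\pi_e\big).$$

Split this sum according to the set $J$ of nonzero coordinates. Since $M_{A_J}$ is saturated in $\mathbb Z^J$, the map $(\mathbb F_q^\times)^J\to T_{A_J}(\mathbb F_q)$ is onto, with kernel of order $(q-1)^{|J|-r_J}$. By (7), the set $J$ contributes $(-1)^{r_J}(q-1)^{|J|-r_J}E_{A_J}(c)$. Now substitute (8), summed over $\beta$, and compare with (2). ∎

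## 4. Proof of Theorem 1

We realize the functions $H_{B,\beta}$ by pairwise distinct simple perverse sheaves. This rules out cancellation in Proposition 4. Purity then forces each polynomial $m_B$ that contributes to be a single monomial.

Fix $\ell\ne p$ and an embedding $\overline{\mathbb Q}\subset\overline{\mathbb Q}_\ell$. Put $N=|A|$. Besides the formalism of [BBD], we use two facts.

* **(F)** The Fourier transform $\mathcal F$ on $\mathbb A^N$ is an equivalence on perverse sheaves. It sends pure objects of weight $r$ to pure objects of weight $r+N$. If $K$ has trace function $t_K$, then $\mathcal F(K)[-N]$ has trace function $c\mapsto\sum_vt_K(v)\theta(c\cdot v)$. See [KL, §2] and [La, §§1.2–1.3].
* **(T)** Trace functions over all finite extensions determine the class of a complex in the Grothendieck group [La, Théorème 1.1.2]. That group is free on the simple perverse sheaves.

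### Step 1. Primitive cohomology

The sheaf $\mathcal P$ is lisse on $U$ and pure of weight $e$. Its trace function is $(-1)^e(\#X_c(\mathbb F_q)-\pi_e)$. When all $w_j=1$, this follows from smooth proper base change, weak Lefschetz, Poincaré duality and Deligne's theorem [De].

In the weighted case, the chart $x_j\neq0$ is the quotient of the slice $x_j=1$ by the group of $w_j$-th roots of unity. That slice is smooth over $U$, by Euler's relation and $p\nmid w_j$. So the constant sheaf is locally acyclic over $U$, and the fibres are rational homology manifolds. The same results therefore apply.

### Step 2. Toric intersection complexes

Let $Y_B=\operatorname{Spec}\mathbb F_p[M_B\cap\mathbb R_{\ge0}B]$. Its torus orbits are the $T_{B'}$ with $B'\le B$. The following lemma is known (cf. [DL]). We include the argument because exact traces are needed.

**Lemma 5.** *The trace function of $I=IC_{Y_B}[-r_B]$ equals $g^*_{B',B}(q)$ on $T_{B'}(\mathbb F_q)$.*

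*Proof.* We prove this for the toric variety of any pointed rational cone, by induction on its dimension $r$. The case $r=0$ is trivial. A neighbourhood of $T_{B'}$ is the product of $T_{B'}$ with the toric variety of a cone whose face lattice is $[B',B]$. So only the torus-fixed point $x_0$ needs attention.

Write the trace at $x_0$ over $\mathbb F_{p^j}$ as $\sum\pm\lambda^j$. The complex $I$ has weights at most $0$, and its stalk at $x_0$ lies in degrees below $r$. Hence every $|\lambda|<p^{r/2}$.

A one-parameter subgroup contracts $Y_B$ to $x_0$, so $R\Gamma(Y_B,I)=I_{x_0}$ (cf. [DL, Lemma 6.5]). By Poincaré duality, the trace on $R\Gamma_c(Y_B,I)$ is $\sum\pm(p^r/\lambda)^j$. With $q=p^j$, the trace formula, the induction hypothesis and (1) give

$$\sum\pm(p^r/\lambda)^j-\sum\pm\lambda^j=\sum_{B'\neq\emptyset}(q-1)^{r_{B'}}g^*_{B',B}(q)=q^rg^*_{\emptyset,B}(1/q)-g^*_{\emptyset,B}(q).$$

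This holds for all $j\ge1$. Comparing the exponentials whose base has absolute value below $p^{r/2}$ proves the claim. ∎

### Step 3. The hypergeometric sheaves

Define $\iota:Y_B\to\mathbb A^A$ by the monomials $a\in B$, with the remaining coordinates zero. It is finite because $B$ generates the cone. Its image is the closure of the embedded torus $O_B$, and $\iota^{-1}(O_B)=T_B$. Hence

$$\iota_*IC_{Y_B}=IC\big(\overline{O_B},\ \pi_*\overline{\mathbb Q}_\ell\big),$$

where $\pi:T_B\to O_B$ is the natural isogeny.

The inseparable part of $\pi$ does not affect étale sheaves. So $\pi_*\overline{\mathbb Q}_\ell$ is geometrically a sum of distinct rank-one Kummer sheaves $\mathcal L_\beta$, indexed by the elements $\beta\in D_B$ of order prime to $p$. When $(q-1)\beta=0$, the summand $\mathcal L_\beta$ is defined over $\mathbb F_q$ and has trace function $\chi_\beta$. In general, the irreducible summands over $\mathbb F_q$ are the sums $\mathcal L_o$ over the orbits $o$ of $\beta\mapsto q\beta$. Put

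$$K_{B,\beta}=\mathcal F\big(IC(\overline{O_B},\mathcal L_\beta)\big)[-N],\qquad K_{B,o}=\mathcal F\big(IC(\overline{O_B},\mathcal L_o)\big)[-N].$$

These complexes are pure of weight $r_B$. Distinct faces give distinct supports $\overline{O_B}$. So by (F), the $K_{B,o}[N]$ are simple and pairwise non-isomorphic, even up to Tate twist. The $K_{B,\beta}[N]$ are geometrically simple and pairwise geometrically non-isomorphic.

**Lemma 6.** *For $\beta\in D_B(q)$, the trace function of $K_{B,\beta}$ on $\mathbb F_q^A$ is $H_{B,\beta}$. The trace function of $\bigoplus_oK_{B,o}$ is $H_B$.*

*Proof.* By Lemma 5 and (7), the trace function of $\mathcal F(\iota_*IC_{Y_B})[-N]$ is

$$\sum_{B'\le B}(-1)^{r_B-r_{B'}}g^*_{B',B}(q)E_{B'}=H_B .$$

Orbits of length greater than one contribute zero, because Frobenius permutes their summands cyclically. Thus $H_B$ is the sum of the trace functions of the $K_{B,\beta}$ with $\beta\in D_B(q)$.

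Let $\tau\in O_B(\mathbb F_q)$ act on $\mathbb F_q^A$ by multiplying coordinate $a\in B$ by $\tau(a)$. Translation by $\tau$ twists $\mathcal L_\beta$, and hence its intermediate extension, by the constant $\chi_\beta(\tau)$. So the trace function $f$ of $K_{B,\beta}$ satisfies

$$f(\tau c)=\chi_\beta(\tau)^{-1}f(c).$$

Every $E_{B',\beta'}$ with $\beta'\mapsto\beta$ satisfies the same equation, and so does $H_{B,\beta}$. The decomposition of $H_B$ into eigenfunctions for distinct characters is unique. Hence $f=H_{B,\beta}$. ∎

Let $\mathcal H_{B,\beta}$ and $\mathcal H_{B,o}$ be the restrictions of these complexes to $U$. The restriction of a simple perverse sheaf to an open set is zero or simple, and a nonzero restriction determines the original. So the nonzero $\mathcal H_{B,o}(-j)[N]$ are simple, and they are pairwise non-isomorphic as $(B,o,j)$ varies. Different $j$ are distinguished by weight. The analogous geometric statement holds for the $\mathcal H_{B,\beta}[N]$.

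### Step 4. Multiplicities

Proposition 4 and Lemma 6 hold over every extension of $\mathbb F_q$. Write $m_B(t)=\sum_jm_{B,j}t^j$. By Step 1 and (T), in the Grothendieck group of $U$ over $\mathbb F_q$ we have

$$[\mathcal P(-k)]=\sum_{B,\,o,\,j}m_{B,j}\,[\mathcal H_{B,o}(-j)].\tag{9}$$

Suppose $\mathcal H_{B,o}\ne0$. By Step 3, $m_{B,j}$ is the Jordan–Hölder multiplicity of $\mathcal H_{B,o}(-j)[N]$ in the perverse sheaf $\mathcal P(-k)[N]$. In particular $m_{B,j}\ge0$.

Every constituent of $\mathcal P(-k)[N]$ is the shift of a lisse sheaf, pure of weight $e+2k$. So $m_{B,j}>0$ forces $\mathcal H_{B,o}$ to be a lisse sheaf, and it forces $r_B+2j=e+2k$.

Thus each face $B$ satisfies one of the following:

1. $m_B=0$.
2. All $\mathcal H_{B,o}$ vanish, so all $H_{B,\beta}$ vanish on $U$.
3. $B$ is essential, $m_B(t)=\mu_Bt^{k+(e-r_B)/2}$, and all $\mathcal H_{B,o}$ are lisse sheaves.

Substituting into Proposition 4 proves (a). Part (b) follows from (9) and Step 3, since the pure lisse sheaf $\mathcal P$ is geometrically semisimple [De, 3.4.1].

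### Step 5. Ranks

Assume the hypothesis of (c). Enlarge $\mathbb F_q$ so that $q-1$ kills every $D_{B'}$ with $B'\le B$, and so that $U$ has a sufficiently general rational point $c$.

Let $\emptyset\ne B''\le B'\le B$. By Euler's relation, a critical point of $\sum_{a\in B''}c_a\tau(a)$ on $O_{B''}$ is also a zero. By Bertini's theorem there is no such point. The map $O_{B'}\to O_{B''}$ is smooth, since the torsion of $\mathbb ZB'/\mathbb ZB''$ embeds in $D_{B''}$. So there is no critical point on $O_{B'}$ either. This says that $\sum_{a\in B'}c_a\tau(a)$ is nondegenerate on $O_{B'}$.

For a nondegenerate Laurent polynomial with full-dimensional Newton polyhedron, the twisted exponential sum has cohomology only in the middle degree, of dimension the normalized volume [AS, Fu]. Thus $E_{B',\beta'}(c;q^j)$ is a sum of $j$-th powers of $\operatorname{vol}(B')$ nonzero numbers. Counting eigenvalues with signs in (3) proves (c). ∎

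## 5. Zeta functions and $L$-functions

For an orbit $o$ of length $f$ and $\beta\in o$, put

$$P_{B,o}(T)=\exp\Big(-\sum_{j\ge1}H_{B,\beta}(c;q^{fj})\,\frac{T^{fj}}j\Big).$$

If $c\in\mathbb Q^A$ and $\beta$ has order $\nu$, define an Euler product over the primes $\mathfrak p$ of $\mathbb Q(\zeta_\nu)$:

$$L(H_{B,\beta},s)=\prod_{\mathfrak p}\exp\Big(\sum_{j\geq1}H_{B,\beta}(c;\mathrm N\mathfrak p^{\,j})\frac{\mathrm N\mathfrak p^{-js}}j\Big).$$

At $\mathfrak p$ we take $\omega$ inverse to reduction on $\nu$-th roots of unity. Finitely many primes are omitted.

**Corollary 7.** *In the setting of Theorem 1(a), each $P_{B,o}$ with $B$ essential is a polynomial, and*

$$\det\big(1-T\,\mathrm{Frob}_q\mid H^e_{\rm prim}(X_c)\big)=\prod_{B\ \mathrm{essential}}\ \prod_oP_{B,o}\big(q^{(e-r_B)/2}T\big)^{\mu_B}.$$

*If $X_c$ is quasi-smooth over $\mathbb Q$, then up to finitely many Euler factors,*

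$$L(H^e_{\rm prim}(X_c),s)=\prod_{B\ \mathrm{essential}}\ \prod_{\langle\beta\rangle\subseteq D_B}L\Big(H_{B,\beta},\,s-\frac{e-r_B}2\Big)^{\mu_B},$$

*where the inner product runs over the cyclic subgroups of $D_B$.*

*Proof.* The sheaf $\mathcal H_{B,o}$ is induced from $\mathcal H_{B,\beta}$ over $\mathbb F_{q^f}$. Its characteristic polynomial at $c$ is therefore $P_{B,o}$, and (9) gives the first formula.

The function $H_B$ does not involve $\omega$, and $H_{B,\beta}$ is its $\chi_\beta^{-1}$-component. So raising $\omega$ to the power $u\in(\mathbb Z/\nu)^\times$ on $\nu$-th roots of unity replaces $H_{B,\beta}$ by $H_{B,u\beta}$. The primes above $p$ thus correspond to the orbits of multiplication by $p$ on the generators of $\langle\beta\rangle$, with residue degree equal to orbit length. The second formula now follows from the first. ∎

## 6. Proof of Theorem 2

For $x\ne0$ we have $\theta(x)=\frac1{1-q}\sum_\rho G(\rho)\omega_{-\rho}(x)$. Expanding the definition of $E_{B,\beta}$ and summing over $\tau$ gives

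$$E_{B,\beta}(c)=(1-q)^{r_B-|B|}\sum_{\alpha\in\Lambda_B(q),\ [\alpha]=\beta}\Gamma(\alpha,c).\tag{10}$$

The relations (8) determine the $H_{B,\beta}$ inductively, so it suffices to check that the proposed functions satisfy them. Extending $\alpha$ by zero does not change $\Gamma(\alpha,c)$. We may therefore compare the coefficient of each $\Gamma(\alpha,c)$ on the two sides. Let $S$ be the support of $\alpha$.

**(a)** Here $\alpha\mapsto[\alpha]$ is injective, every subset of $B$ is a face, and every $g$ equals $1$. The term $\Gamma(\alpha,c)$ occurs on the right of (8) only for $B'=S$, with coefficient $1$. This agrees with (10).

**(b)** Since $\gamma$ is primitive, the $\alpha$ with $[\alpha]=\beta$ are exactly the $q-1$ elements $\delta+\rho\gamma$. Let $C_\pm=\{a:\pm\gamma_a>0\}$ and $C=C_+\cup C_-$. Both $C_\pm$ are nonempty, since $\sum\gamma_a=0$.

A function $f:B\to\mathbb R_{\ge0}$ extends to a linear form if and only if $\sum\gamma_af(a)=0$. So the faces of $B$ are of two kinds: the subsets containing $C$, and the subsets containing neither $C_+$ nor $C_-$. For a face $B'$ of the first kind, $[B',B]$ is Boolean and $g_{B',B}=1$.

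For a face of the second kind, put $u=|C_+\setminus B'|$, $v=|C_-\setminus B'|$ and $b=|B\setminus(B'\cup C)|$. By symmetry assume $u\le v$. We claim that

$$g_{B',B}(t)=\frac{t^u-1}{t-1}.$$

Call this polynomial $g(t)$, and check (1) by induction on $b$. The faces of the second kind in $[B',B]$ contribute $t^b(t^u-1)(t^v-1)/(t-1)$. Those of the first kind contribute $t^bg(t)$. The total is

$$t^{b+v}g(t)=t^{u+v+b-1}g(1/t).$$

The interval has rank $u+v+b-1>2\deg g$, so the claim holds.

Now put $s=s(\alpha)$. On the right of (8), the term $\Gamma(\alpha,c)$ occurs for $B'=S\cup C$ with coefficient $q^s/(1-q)$. If $s\ge1$, it also occurs for $B'=S$, with coefficient $(1-q^s)/(1-q)$. It occurs nowhere else. The total is $1/(1-q)$, as in (10). ∎

## 7. Proof of Theorem 3

Let $a_1,\dots,a_n\in A$ correspond to the monomials of the invertible polynomial. They are linearly independent, since their exponent matrix is strictly diagonally dominant. The faces of $A$ are therefore the sets

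$$B_S=A\cap\operatorname{conv}\{a_j:j\in S\},\qquad S\subseteq\{1,\dots,n\}.$$

The face $B_S$ has rank $|S|$, and all $g$ and $g^*$ equal $1$. We evaluate the terms of Proposition 4.

**Case 1: some $j\in S$ has $\sigma(j)$ defined and not in $S$.** Among the $a_i$ with $i\in S$, only $a_j$ involves $x_{\sigma(j)}$, and it does so with exponent $1$. So the coefficient of $a_j$ in any element of $M_{B_S}$ is an integer. For $j\in S'\subseteq S$ it follows that

$$B_{S'}=B_{S'\setminus j}\sqcup\{a_j\},\qquad M_{B_{S'}}=M_{B_{S'\setminus j}}\oplus\mathbb Za_j .$$

Since $-\sum_{x\ne0}\theta(c_jx)=1$, formula (7) gives $E_{B_{S'}}=E_{B_{S'\setminus j}}$. Hence

$$H_{B_S}=\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}E_{B_{S'}}=0.$$

**Case 2: $\sigma(S)\subseteq S$.** The complement $Z$ of $S$ is then a union of loops and of initial segments of chains, and $B_S=A^Z$.

For $J\subseteq\{1,\dots,n\}$, let $b(J)$ count the $j\in J$ with $\sigma(j)$ defined and outside $J$. The face supported on $y_1$ and the variables indexed by $J$ has rank $|J|-b(J)$. It contains $B_S$ exactly when $J\supseteq S$. Thus

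$$m_{B_S}(t)=\sum_{J\supseteq S}(-1)^{n-|J|}(1-t)^{b(J)}.$$

This sum factors over the components of $Z$. Give each vertex the state "in $J$" or "not in $J$", in that order. Its factor, given the state of its predecessor, is an entry of

$$R=\begin{pmatrix}1&t-1\\1&-1\end{pmatrix},\qquad R^2=t\cdot\mathrm{Id}.$$

Here rows record the state of the predecessor and columns the state of the vertex.

A loop of length $L$ contributes $\operatorname{tr}R^L$, which is $2t^{L/2}$ for even $L$ and $0$ for odd $L$. An initial segment of length $L$ contributes $(0,1)R^L(1,1)^{\mathsf T}$, which is $t^{L/2}$ for even $L$ and $0$ for odd $L$. So $m_{B_S}(t)=2^{l(Z)}t^{|Z|/2}$ if $Z$ is admissible, and $m_{B_S}=0$ otherwise. This proves the first formula.

For the pencil, write $(1,\dots,1)$ as a linear combination of the $n$ exponent vectors, with coefficients $\kappa_j$. The equations are

$$\kappa_j=(1-\kappa_{\sigma^{-1}(j)})/\nu_j,$$

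where an undefined term is $0$. The right side is a contraction of $[0,\frac12]^n$ with image in $(0,\frac12]^n$. Hence all $\kappa_j>0$. Comparing degrees gives $\sum\kappa_j=1$.

So $x_1\cdots x_n$ is an interior point of the simplex, and the relation $\gamma$ has no zero entry. For $Z\neq\emptyset$ the face $A^Z$ is linearly independent. Theorem 2 now gives (6). ∎

## 8. Examples

### Goodson's formula

For the Dwork quartic only $Z=\emptyset$ is admissible. We have $\gamma=(1,1,1,1,-4)$ and $\xi=\lambda^{-4}$. The sixteen elements of $D_A$ are represented by $\delta=(v/4,0)$. Up to permutation, $v=(0,0,0,0)$ occurs once, $(0,0,2,2)$ three times, and $(0,0,1,3)$ twelve times. For odd $q$, formulas (5) and (6) give

$$\pi_2+F_q(\tfrac14,\tfrac12,\tfrac34;0,0,0\mid\xi)+3\phi(-1)q\,F_q(\tfrac14,\tfrac34;0,\tfrac12\mid\xi)+12q\,\omega_{1/4}(-1)\phi(1-\lambda^4).$$

The last term is present only when $q\equiv1\pmod4$. For those $q$ this is Goodson's theorem, in the normalization of [BCM].

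### The Delsarte quartics

Write $\mathsf F,\mathsf L,\mathsf C$ for Fermat, loop and chain blocks. Counted with multiplicity, the terms with $Z\ne\emptyset$ in (6) have the following total ranks at good primes.

| $\mathsf F_4$ | $\mathsf F_1\mathsf L_3$ | $\mathsf F_2\mathsf L_2$ | $\mathsf L_2\mathsf L_2$ | $\mathsf L_4$ | $\mathsf C_2\mathsf F_2$ | $\mathsf C_2\mathsf L_2$ | $\mathsf C_2\mathsf C_2$ | $\mathsf C_3\mathsf F_1$ | $\mathsf C_4$ |
|---|---|---|---|---|---|---|---|---|---|
| 0 | 0 | 6 | 8 | 2 | 3 | 7 | 5 | 3 | 3 |

These agree with the degrees of the Dirichlet factors found in [Do, Da].

### The loop pencil in every dimension

Let $n\geq3$, $p\nmid n$ and $\psi\neq0$, and consider

$$x_1^{n-1}x_2+x_2^{n-1}x_3+\dots+x_n^{n-1}x_1=n\psi\,x_1\cdots x_n.$$

Here $\gamma=(1,\dots,1,-n)$. Put $\Delta=(n-1)^n-(-1)^n$. The elements of $\Lambda_A$ with last entry zero satisfy $\alpha_{j-1}=(1-n)\alpha_j$ and $\sum\alpha_j=0$. They form a cyclic group of order $\Delta/n$, which meets each class of $D_A$ in $n$ elements. So $D_A$ is cyclic of order $\Delta/n^2$, and (6) reads

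$$\#X(\mathbb F_q)=\pi_{n-2}+\big(1+(-1)^n\big)q^{n/2-1}+\frac{(-1)^n}q\sum_{\beta\in D_A(q)}H_{A,\beta}.$$

The term $\beta=0$ has $h=n-1$, and every other term has $h=n$.

### A complete intersection

Consider the Calabi–Yau threefold in $\mathbb P^5$ given by

$$x_1^3+x_2^3+x_3^3=3\psi x_4x_5x_6,\qquad x_4^3+x_5^3+x_6^3=3\psi x_1x_2x_3 .$$

It is smooth for $p\ne3$ and $\psi^6\neq0,1$, and its third Betti number is $148$. Here $r_A=7$, $\gamma=(1,1,1,1,1,1,-3,-3)$ and $\xi=\psi^{-6}$. We index $y_1x_4x_5x_6$ by $7$ and $y_2x_1x_2x_3$ by $8$.

Each class in $D_A$ has a unique representative with $\delta_1=0$. The remaining conditions are

$$\delta_8=3\delta_2=3\delta_3=0,\quad \delta_7=-\delta_2-\delta_3,\quad 3\delta_4=3\delta_5=-\delta_7,\quad \delta_6=-\delta_4-\delta_5.$$

This gives $81$ classes. The $54$ classes with $\delta_7\ne0$ have $h=2$. Among the others, $\delta=0$ has $h=4$, fourteen have $h=2$, and twelve have $h=0$. The total rank is $140$.

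Now take $B=\{y_1x_1^3,y_1x_2^3,y_1x_3^3\}$. Separating the terms of (2) according as $y_2\notin J$ or $y_2\in J$ gives

$$m_B(t)=\big[1+3(t-1)+3(t-1)^2-(t-1)^2\big]+\big[-1+3-3+(1+t)\big]=2t^2 .$$

Theorem 3, applied to the Fermat cubic curve, gives $H_B=q\,a_q$, where $a_q$ is that curve's trace of Frobenius. This face and its counterpart for $y_2$ contribute total rank $8$. Since $140+8=148$, Theorem 1(b) shows that no other face contributes. Therefore

$$\#X(\mathbb F_q)=1+q+q^2+q^3-4q\,a_q-q^{-2}\sum_{\beta\in D_A(q)}H_{A,\beta}.$$
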